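\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\starleq}{\mathrel{\leq_\ast}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pbeta}{Beta}
\DeclareMathOperator{\pgamma}{Gamma}

\title{Star-shaped order and the face numbers of random polytopes, with an
application to Sylvester's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotationally invariant distribution is determined by the law of its radius. We
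prove that if two such radii are comparable in the star-shaped order, then a
sample from the larger one has a convex hull with no more faces on average. This
holds in every dimension, for every sample size, and for faces of every
dimension. It follows that the expected face numbers of beta and beta prime
polytopes are strictly monotone in the parameter. The case of \(d+2\) points
proves the conjecture of Gusakova and Kabluchko on the monotonicity of
Sylvester's probability. We also find the sharp upper and lower bounds for the
expected face numbers over all rotationally invariant laws. Lastly, we show that
all expected face numbers increase with the sample size for a class of laws
containing every rotationally invariant log-concave distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

The convex hull of \(n\) independent random points in \(\R^d\) is a basic object
of stochastic geometry, and one would like to know how its combinatorial
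complexity depends on the distribution of the points. The oldest question of this
kind is Sylvester's problem, which asks for the probability that the hull of
\(d+2\) points is a simplex.

For rotationally invariant distributions there is a familiar principle: heavier
tails produce fewer faces. Carnal~\cite{Car} in the plane, and Dwyer~\cite{Dwy}
in higher dimensions, made this precise as \(n\to\infty\), under regularity
assumptions on the tail. Such results give no comparison at a fixed sample size.

Exact results are available for the beta, Gaussian and beta prime distributions.
Sylvester's problem was solved for the ball by Kingman~\cite{Kin}. For the
Gaussian distribution see Frick, Newman and Pegden~\cite{FNP}. Kabluchko, Th\"ale
and Zaporozhets~\cite{KTZ} expressed the expected face numbers of beta and beta
prime polytopes through expected angles of random simplices, and these angles
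were evaluated by Kabluchko~\cite{Kab}. Gusakova and Kabluchko~\cite{GK} then
computed Sylvester's probability for all three families, and conjectured that it
is monotone in the parameter \(\beta\). The formulas involve integrals of powers
of complex-valued functions, from which monotonicity is not apparent.

Our starting point is a result about distributions on the line. Arab, Oliveira
and Wiklund~\cite{AOW} counted sign changes to order the Beta family in the
star-shaped and convex transform orders. They deduced that certain exceedance
probabilities are monotone in the parameters, without having to evaluate them. We
follow the same plan. The squared norm of a beta distributed point has a Beta
law, so these norms are ordered in the star-shaped order. What is missing is a
link between this order and the geometry of the sample.

The main result of this paper provides that link: every expected face number is
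monotone with respect to the star-shaped order of the radius. We prove this even
conditionally on the radii of the points. The conjecture of~\cite{GK} follows, as
does its extension to all sample sizes and all faces. We also identify the
extremal laws in several natural classes.

The same comparison says something about the dependence on \(n\). Whether
expected face numbers increase with the sample size was studied for convex bodies
by Devillers et al.~\cite{DGGMR}, who settled the planar case, and recently in
\(\R^3\) by Aiger~\cite{Aig}. For particular rotationally invariant laws,
monotonicity of the facet number is due to Beermann and Reitzner~\cite{BR} and
Bonnet et al.~\cite{BGT}. It was extended to all faces in the Gaussian case by
Kabluchko and Th\"ale~\cite{KT}, and in the beta and beta prime cases
in~\cite{KTZ}. We obtain it for all faces whenever the logarithm of the radius
has an increasing failure rate. Rotational invariance is essential to our
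argument, and we make no claim about general convex bodies.

In the proof we slide the points along their rays and record the sign changes of
the determinants that govern the hull. Tracking face numbers through such
elementary changes is a classical device in polytope theory, see
McMullen~\cite{McM}, and we average over the changes with a formula of Kac--Rice
type~\cite{AW}. A single change may raise or lower the number of faces. The new
step is an inequality for random Radon partitions, Lemma~\ref{lem:radon}, which
determines the sign of the average.

Definitions are collected in Section~\ref{sec:prel}, and the main results are
stated in Section~\ref{sec:main}. Section~\ref{sec:cons} applies them to
Sylvester's problem and to extremal questions. Their proofs occupy
Section~\ref{sec:proofs}. The integration formula used there is derived in
Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

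Throughout, \(d\geq2\) and \(k\in\{0,\dots,d-1\}\) are fixed. We write
\([x_1,\dots,x_n]\) for a convex hull and \(f_k(P)\) for the number of
\(k\)-dimensional faces of a polytope \(P\). The vectors
\(\theta_1,\theta_2,\dots\) are independent and uniform on the unit sphere
\(S^{d-1}\). Almost surely any \(d\) of them are linearly independent.

A \emph{radius} is a random variable with values in \((0,\infty)\). Every
rotationally invariant law without an atom at the origin is the law of
\(R\theta_1\) for a radius \(R\) independent of \(\theta_1\).

\begin{definition}[Expected face numbers]
For \(n\geq d+1\) and \(r\in(0,\infty)^n\) let
\[
\Phi_k(r)=\E f_k([r_1\theta_1,\dots,r_n\theta_n]).
\]
For a radius \(R\) let \(F_{n,k}(R)=\E\Phi_k(R_1,\dots,R_n)\), where
\(R_1,\dots,R_n\) are independent copies of \(R\).
\end{definition}

For fixed \(r\) the points are almost surely in general position, meaning that no
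\(d+1\) of them lie on a hyperplane. The hull is then simplicial and small
perturbations do not change its face numbers. Hence \(\Phi_k\) is continuous. It
is also symmetric and unchanged when \(r\) is multiplied by a constant.

\begin{definition}[Beta-type distributions]
The \emph{beta distribution} on \(\R^d\) with parameter \(\beta>-1\) has density
proportional to \((1-|x|^2)^\beta\) on the unit ball. For \(\beta=-1\) it is the
uniform law on \(S^{d-1}\). The \emph{beta prime distribution} with parameter
\(\beta>d/2\) has density proportional to \((1+|x|^2)^{-\beta}\). We denote their
radii by \(B_\beta\) and \(\widetilde B_\beta\), and the radius of the standard
Gaussian distribution by \(B_\infty\).
\end{definition}

Thus \(B_0\) corresponds to the uniform law on the ball. For \(-1<\beta<\infty\)
we have \(B_\beta^2\sim\pbeta(d/2,\beta+1)\), while \(B_\infty^2\) has a Gamma law
with shape \(d/2\).

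Since face numbers ignore scale, the appropriate order on radii must ignore it as
well. We define it through quantile functions, which allows atoms.

\begin{definition}[Star-shaped order]
For radii \(R\) and \(R'\) with quantile functions \(Q\) and \(Q'\), we write
\(R\starleq R'\) if the ratio \(Q'/Q\) is non-decreasing on \((0,1)\). For
\(r,r'\in(0,\infty)^n\), we write \(r\starleq r'\) if \(r_i\), \(r_i'\) and
\(r_i'/r_i\) are all non-decreasing in \(i\).
\end{definition}

For the distributions considered in~\cite{AOW} this agrees with the definition
given there. The version for vectors goes back to Marshall, Olkin and
Proschan~\cite{MOP}. The order is transitive, it is preserved when both radii are
raised to the same positive power, and a constant is smaller than every radius.

\section{Main results}\label{sec:main}

We begin with deterministic radii. All theorems in this section are proved in
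Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:fixed}
Let \(n\geq d+2\) and \(r,r'\in(0,\infty)^n\). If \(r\starleq r'\), then
\(\Phi_k(r)\geq\Phi_k(r')\). The inequality is strict if \(r'\) has distinct
coordinates and is not a multiple of \(r\).
\end{theorem}

Averaging over the radii gives the comparison for independent samples.

\begin{theorem}\label{thm:star}
Let \(n\geq d+2\). If \(R\starleq R'\), then \(F_{n,k}(R)\geq F_{n,k}(R')\). The
inequality is strict if \(R'\) has no atoms and is not distributed as a multiple
of \(R\).
\end{theorem}

The beta-type distributions form a single chain in the star-shaped order, with
the Gaussian distribution between the two families.

\begin{theorem}\label{thm:beta}
Let \(n\geq d+2\), \(-1\leq\beta_1<\beta_2<\infty\) and
\(d/2<\gamma_1<\gamma_2<\infty\). Then
\[
F_{n,k}(B_{\beta_1})>F_{n,k}(B_{\beta_2})>F_{n,k}(B_\infty)
>F_{n,k}(\widetilde B_{\gamma_2})>F_{n,k}(\widetilde B_{\gamma_1}).
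\]
\end{theorem}

We can also determine the exact bounds over all rotationally invariant laws. Put
\begin{equation}\label{eq:bj}
b_j=2^{-j}\sum_{i=0}^{d-k-1}\binom ji,\qquad j\geq0.
\end{equation}

\begin{theorem}\label{thm:range}
For \(n\geq d+2\) and every radius \(R\),
\[
\sum_{j=0}^{n-k-2}\binom{j+k}{k}b_j+\binom{n-1}{k}b_{n-k-2}
\;\leq\;F_{n,k}(R)\;\leq\;F_{n,k}(B_{-1}).
\]
The left-hand side is the infimum of \(F_{n,k}(R)\) over all \(R\).
\end{theorem}

As \(n\to\infty\) the lower bound tends to \(2^{k+1}\binom{d}{k+1}\), the number
of \(k\)-faces of the cross-polytope. Our last theorem concerns the sample size.

\begin{theorem}\label{thm:n}
Suppose that \(R\) has no atoms and that \(t\mapsto\Prob(R>e^t)\) is log-concave.
Then \(F_{n+1,k}(R)>F_{n,k}(R)\) for every \(n\geq d+1\).
\end{theorem}

\section{Some consequences of the main results}\label{sec:cons}

To apply Theorem~\ref{thm:star} one has to verify the star-shaped order. We use
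the following standard form of the sign variation argument of~\cite{AOW}.

\begin{lemma}\label{lem:cross}
Let \(R_1\) and \(R_2\) have densities \(g_1\) and \(g_2\), each positive exactly
on an interval with left end-point \(0\). Suppose that for every \(c>0\) the set
\(\{x>0\mid g_1(x)>cg_2(cx)\}\) is an interval, possibly empty. Then
\(R_1\starleq R_2\).
\end{lemma}

\begin{proof}
The function \(H(x)=\Prob(R_1\leq x)-\Prob(R_2\leq cx)\) vanishes at \(0\) and at
\(\infty\). It is first non-increasing, then increasing, and then non-increasing.
Hence there are no \(x<x'\) with \(H(x)>0>H(x')\). If the quantile functions
satisfied \(Q_2(u)/Q_1(u)>c>Q_2(u')/Q_1(u')\) for some \(u<u'\), then
\(x=Q_1(u)\) and \(x'=Q_1(u')\) would be such a pair.
\end{proof}

\subsection{Sylvester's problem and angle sums}

Let \(p_d(R)\) be the probability that the hull of \(d+2\) independent points
with radius \(R\) is a simplex. The first assertion below is the monotonicity
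conjectured in~\cite{GK}.

\begin{corollary}\label{cor:sylvester}
The function \(\beta\mapsto p_d(B_\beta)\) is strictly increasing on
\([-1,\infty]\). The function \(\beta\mapsto p_d(\widetilde B_\beta)\) is strictly
decreasing on \((d/2,\infty)\) and exceeds \(p_d(B_\infty)\). For every radius
\(R\) we have \(p_d(R)\leq2^{1-d}\), and this constant is best possible.
\end{corollary}

\begin{proof}
The hull has \(d+1\) or \(d+2\) vertices, so \(p_d(R)=d+2-F_{d+2,0}(R)\). Apply
Theorems~\ref{thm:beta} and~\ref{thm:range}. For \(k=0\) and \(n=d+2\), the lower
bound in the latter is \(d+2(1-2^{-d})\).
\end{proof}

For a \(d\)-simplex \(T\), let \(\sigma_k(T)\) be the sum of the internal angles
at its \(k\)-faces, with the full angle normalised to be \(1\). The expectations
of these sums are the quantities computed in~\cite{Kab}.

\begin{corollary}
Let \(d\geq3\) and \(k\leq d-2\), and let \(T\) be the hull of \(d+1\) independent
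points in \(\R^d\). Then \(\E\sigma_k(T)\) is strictly increasing in \(\beta\) for
beta distributed points, and strictly decreasing in \(\beta\) for beta prime
distributed points.
\end{corollary}

\begin{proof}
Let \(\pi\) be the orthogonal projection onto an independent uniform hyperplane.
A \(k\)-face of a simplex fails to project to a face with probability twice its
internal angle~\cite{FK}. Therefore
\(2\E\sigma_k(T)=\binom{d+1}{k+1}-\E f_k(\pi T)\). Integrating out one coordinate
shows that the projected points are beta with parameter \(\beta+1/2\),
respectively beta prime with parameter \(\beta-1/2\). Now use
Theorem~\ref{thm:beta} in dimension \(d-1\).
\end{proof}

\subsection{Log-concave laws and Gaussian mixtures}

Within smaller classes of laws, the bounds of Theorem~\ref{thm:range} can be
replaced by others that are attained.

\begin{corollary}
Let \(R\) be the radius of a rotationally invariant log-concave density on
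\(\R^d\), and let \(L\) be the radius of the density proportional to
\(e^{-|x|}\). Then, for \(n\geq d+2\),
\[
F_{n,k}(L)\leq F_{n,k}(R)\leq F_{n,k}(B_0).
\]
Moreover, \(F_{n,k}(R)\) is strictly increasing in \(n\geq d+1\).
\end{corollary}

\begin{proof}
The density of \(R\) is \(x^{d-1}g(x)\), with \(g\) non-increasing and
log-concave. For all \(c,C>0\), the sets \(\{0<x<1\mid g(cx)<C\}\) and
\(\{x>0\mid g(x)e^{cx}>C\}\) are intervals. Lemma~\ref{lem:cross} gives
\(B_0\starleq R\starleq L\), and Theorem~\ref{thm:star} gives the bounds. The
density \(e^{dt}g(e^t)\) of \(\log R\) is log-concave. So is its survival
function, and Theorem~\ref{thm:n} applies.
\end{proof}

\begin{corollary}
If \(R=SB_\infty\), where \(S>0\) is independent of \(B_\infty\), then
\(F_{n,k}(R)\leq F_{n,k}(B_\infty)\) for \(n\geq d+2\).
\end{corollary}

\begin{proof}
With \(g_1\) and \(g_2\) the densities of \(B_\infty\) and \(R\), the quotient
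\(g_2(cx)/g_1(x)\) is a mixture of exponential functions of \(x^2\). It is
therefore convex in \(x^2\), and Lemma~\ref{lem:cross} gives
\(B_\infty\starleq R\).
\end{proof}

\section{Proofs}\label{sec:proofs}

When the points move, the combinatorial type of their hull can change only as
\(d+1\) of them pass through a common hyperplane. We therefore first study
\(d+1\) points \(x_0,\dots,x_d\) in \(\R^{d-1}\).

For \(\psi,\varphi\in\R^{d+1}\), expand the determinant of the matrix with rows
\((\psi_i,\varphi_i,x_i)\) as \(\sum_{i,j}D_{ij}\psi_i\varphi_j\). Then
\(D_{ij}=-D_{ji}\), and for \(i\neq j\) the number \(D_{ij}\) is, up to a fixed
sign, the determinant of the \(d-1\) vectors \(x_l\) with \(l\neq i,j\). Put
\begin{equation}\label{eq:W}
\lambda_i=\sum_jD_{ij},\qquad
W=\det(\psi_i,1,x_i)_{i=0}^d=\sum_i\lambda_i\psi_i
=\sum_{i<j}(\psi_j-\psi_i)D_{ji}.
\end{equation}
The vector \(\lambda\) is an affine dependence, that is, \(\sum\lambda_i=0\) and
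\(\sum\lambda_ix_i=0\). Its entry \(\lambda_i\) does not depend on \(x_i\), and it
vanishes exactly when the other \(d\) points are affinely dependent. When no
entry vanishes, the signs of \(\lambda\) give the Radon partition of the points,
and we let
\[
a=\#\{i\mid\lambda_i>0\}\in\{1,\dots,d\}.
\]

The change in \(f_k\) will be expressed through
\[
\chi(a)=\binom{a}{d-k}-\binom{d+1-a}{d-k},
\]
which satisfies \(\chi(d+1-a)=-\chi(a)\). Its increments
\[
\delta(N)=\chi(N+1)-\chi(N)=\binom{N}{d-k-1}+\binom{d-N}{d-k-1},
\qquad1\leq N\leq d-1,
\]
satisfy \(\delta(N)=\delta(d-N)\geq0\) and \(\delta(1)>0\).

\begin{lemma}\label{lem:radon}
Let \(0<\rho_0<\dots<\rho_d\) and \(\psi_0\leq\dots\leq\psi_d\). Let
\(x_i=\rho_i\omega_i\), where \(\omega_0,\dots,\omega_d\) are independent and
uniform on \(S^{d-2}\). Then \(\E[W\chi(a)]\geq0\), with strict inequality if
\(\psi_0<\psi_d\).
\end{lemma}

\begin{proof}
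The sphere \(S^0\) has atoms, so the planar case is treated separately.

\medskip\noindent\textbf{\emph{Case 1. \(d=2\):}}
Here \(\chi(2)=-\chi(1)=1\), and \(|\lambda_i|\) is the distance between the two
points other than \(x_i\). Thus \(\lambda_i\chi(a)\) equals \(-|\lambda_i|\) if
\(x_i\) is the middle point, and \(|\lambda_i|\) otherwise. The point \(x_2\) is
never in the middle, so \(\E[\lambda_2\chi(a)]=\E|x_1-x_0|=\rho_1\). The point
\(x_0\) is in the middle exactly when \(x_1x_2<0\), so
\[
\E[\lambda_0\chi(a)]=\tfrac12(\rho_2-\rho_1)-\tfrac12(\rho_2+\rho_1)=-\rho_1.
\]
Since \(\sum\lambda_i=0\), we get \(\E[W\chi(a)]=\rho_1(\psi_2-\psi_0)\).

\medskip\noindent\textbf{\emph{Case 2. \(d\geq3\):}}
By \eqref{eq:W} it suffices to show that \(\E[D_{ji}\chi(a)]\geq0\) for all
\(i<j\), strictly for \((i,j)=(0,d)\). Fix \(i<j\), replace \(x_j\) by
\(s\omega_j\) with \(s\in[\rho_i,\rho_j]\), and write \(\lambda(s)\) and \(a(s)\)
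accordingly. Note that \(D_{ji}\) involves neither \(x_i\) nor \(x_j\).

As a function of \(x_l\), the entry \(\lambda_p(s)\) with \(p\neq l\) is affine,
and its constant term \(D_{pl}\) is almost surely non-zero. Since \(d\geq3\), it
vanishes with probability zero for each fixed \(s\). The same is true for a
random \(s\) that does not depend on \(\omega_l\).

At \(s=\rho_i\), exchanging \(x_i\) and \(x_j\) preserves the joint law of the
points. It permutes the entries of \(\lambda\) and changes all their signs, so it
changes the sign of \(\chi(a)\). Consequently
\begin{equation}\label{eq:start}
\E[D_{ji}\chi(a(\rho_i))]=0.
\end{equation}

Now let \(s\) increase. The entry \(\lambda_j\) stays constant. For \(l\neq j\),
the function \(s\mapsto\lambda_l(s)\) is affine with constant term
\(D_{lj}\neq0\). It therefore changes sign at most once, and it does so from
\(\sgn D_{lj}\) to \(-\sgn D_{lj}\). Let \(E_l\) be the event that it has a zero
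\(s_l\in(\rho_i,\rho_j)\). Neither \(E_l\) nor \(s_l\) depends on \(\omega_l\), so
almost surely no other entry vanishes at \(s_l\). On \(E_l\), let
\(N_l\in\{1,\dots,d-1\}\) be the number of positive entries of \(\lambda(s_l)\).
Adding up the jumps gives
\begin{equation}\label{eq:jumps}
\chi(a(\rho_j))-\chi(a(\rho_i))
=-\sum_{l\neq j}\mathbf 1_{E_l}\,\sgn(D_{lj})\,\delta(N_l).
\end{equation}

We claim that the term with index \(l\) does not depend on \(\omega_l\). Indeed,
\(\lambda(s_l)\) is an affine dependence among the \(d\) points other than
\(x_l\). Any \(d-1\) of these are linearly independent, so they determine the
dependence up to a non-zero factor. They thus determine the pair
\(\{N_l,d-N_l\}\), and with it \(\delta(N_l)\). This proves the claim.

Multiply \eqref{eq:jumps} by \(D_{ji}\) and take expectations. For \(l\neq i,j\),
the factor \(D_{ji}\) is linear in \(\omega_l\), which has mean zero, so the
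corresponding term disappears. For \(l=i\) we have
\(-D_{ji}\sgn D_{ij}=|D_{ij}|\). Together with \eqref{eq:start} this yields
\begin{equation}\label{eq:pair}
\E[D_{ji}\chi(a)]=\E\bigl[\mathbf 1_{E_i}\,|D_{ij}|\,\delta(N_i)\bigr]\geq0.
\end{equation}

Finally, take \((i,j)=(0,d)\) and \(s\in(\rho_{d-1},\rho_d)\). Choose a hyperplane
of \(\R^{d-1}\) at distance \(\rho_1/2\) from the origin, and in it a point
\(x_1\) of norm \(\rho_1\). Within this hyperplane, draw rays from \(x_1\) through
the \(d-1\) vertices of a simplex centred at \(x_1\). Let \(x_2,\dots,x_d\) be
points on these rays with norms \(\rho_2,\dots,\rho_{d-1},s\). Then \(x_1\) lies
in the relative interior of the simplex \([x_2,\dots,x_d]\), we have
\(\lambda_0(s)=0\), and \(D_{0d}\neq0\). The zero of \(\lambda_0\) is thus simple.
It persists under small changes of the directions, and so do the signs of the
affine dependence among \(x_1,\dots,x_d\). Hence, with positive probability,
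\(E_0\) occurs and \(\delta(N_0)=\delta(1)>0\). So \eqref{eq:pair} is strict.
\end{proof}

\subsection{Comparison in the star-shaped order}

For later use we also consider the hull with the origin added, and write
\[
\Phi_k^0(r)=\E f_k([0,r_1\theta_1,\dots,r_n\theta_n]).
\]

\begin{proposition}\label{prop:flux}
Let \(n\geq d+1\) and \(r\starleq r'\), where \(r'\) has distinct coordinates.
There are numbers \(J^+\geq J^-\geq0\) such that
\[
\Phi_k(r)-\Phi_k(r')=J^+-J^-,\qquad\Phi_k^0(r)-\Phi_k^0(r')=J^+.
\]
If \(n\geq d+2\) and \(r'\) is not a multiple of \(r\), then \(J^+>J^-\).
\end{proposition}

\begin{proof}
For \(\tau\in[0,1]\), and with \(q_i=r_i/r_i'\), let
\[
w_i(\tau)=\frac{1-\tau}{r_i}+\frac{\tau}{r_i'},\qquad
X_i(\tau)=\frac{\theta_i}{w_i(\tau)},\qquad
\psi_i(\tau)=-\frac{\dot w_i}{w_i(\tau)}=\frac{1-q_i}{1-\tau+\tau q_i}.
\]
Here \(\dot w_i\) is the slope of the affine function \(w_i\). For \(0<\tau<1\),
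the norms \(1/w_i(\tau)\) are strictly increasing in \(i\). Also, \(\psi_i(\tau)\)
is a strictly decreasing function of \(q_i\). It is therefore non-decreasing in
\(i\), and \(\psi_1(\tau)<\psi_n(\tau)\) unless \(r'\) is a multiple of \(r\).

\medskip\noindent\textbf{\emph{Step 1. The critical times:}}
Let \(I\) be a set of \(d+1\) indices. No hyperplane through \(d\) of the points
contains the origin. So the points indexed by \(I\) lie on a hyperplane at time
\(\tau\) if and only if there is a \(y\in\R^d\) with
\begin{equation}\label{eq:system}
\ip{\theta_i}{y}=w_i(\tau),\qquad i\in I.
\end{equation}
This happens exactly when \(\sum_{i\in I}\mu_iw_i(\tau)=0\), where \(\mu\) is the
linear dependence among the \(\theta_i\), \(i\in I\). The sum is affine in
\(\tau\) and almost surely non-zero at \(0\) and \(1\). Hence \eqref{eq:system}
has at most one solution \((\tau_I,y_I)\) with \(\tau_I\in(0,1)\).

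Almost surely different sets have different critical times. To see this, let
\(l\in I'\setminus I\) and condition on all directions except \(\theta_l\). This
fixes \(\tau_I\), and \(\tau_{I'}=\tau_I\) would force \(X_l(\tau_I)\) into a fixed
hyperplane. Between critical times the face numbers are constant.

\medskip\noindent\textbf{\emph{Step 2. The jump at a critical time:}}
Let \(H=\{x\mid\ip{x}{y_I}=1\}\). Identify \(H\) isometrically with \(\R^{d-1}\),
taking the point \(y_I/|y_I|^2\) to \(0\). Let \(x_i\) be the image of
\(X_i(\tau_I)\) for \(i\in I\), and define \(\lambda\), \(a\) and \(W\) from these
points and the numbers \(\psi_i=\psi_i(\tau_I)\). No \(\lambda_i\) vanishes, since
any \(d\) of the points are affinely independent. The numbers
\[
\lambda_i^\tau=\lambda_i\frac{w_i(\tau)}{w_i(\tau_I)}
=\lambda_i\bigl(1-(\tau-\tau_I)\psi_i\bigr)
\]
have the same signs as the \(\lambda_i\), and they satisfy
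\[
\sum_{i\in I}\lambda_i^\tau X_i(\tau)=0,\qquad
\sum_{i\in I}\lambda_i^\tau=-(\tau-\tau_I)W.
\]
In particular \(W\neq0\), as otherwise every time would be critical. Let
\(\{x\mid\ip{x}{z_i}=1\}\) be the hyperplane through the points \(X_p(\tau)\),
\(p\in I\setminus\{i\}\). Taking the inner product of the first identity with
\(z_i\) gives
\begin{equation}\label{eq:side}
\lambda_i^\tau\bigl(\ip{X_i(\tau)}{z_i}-1\bigr)=(\tau-\tau_I)W.
\end{equation}

Assume for now that \(n\geq d+2\). A set of \(d\) indices spans a facet when all
the other points lie strictly on one side of its hyperplane. The \(k\)-faces are
the \((k+1)\)-element subsets of the facets. The family \(\mathcal F\) of facets
not contained in \(I\) does not change at \(\tau_I\). If there are points on both
sides of \(H\), then no subset of \(I\) is a facet near \(\tau_I\), and there is no
jump.

Suppose next that all points not indexed by \(I\) lie on the same side of \(H\) as
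the origin. Let \(I^+\) and \(I^-\) be the sets where \(\lambda_i\) is positive
and negative. If \(W>0\), then by \eqref{eq:side} the facets inside \(I\) are the
sets \(I\setminus\{i\}\) with \(i\in I^+\) just before \(\tau_I\), and those with
\(i\in I^-\) just after.

No member of \(\mathcal F\) contains \(I^+\) or \(I^-\). Indeed, at time \(\tau_I\)
there is an affine function \(\ell\) that vanishes on the given member and is
positive at all the other points. As \(\sum\lambda_i\ell(X_i(\tau_I))=0\), if
\(\ell\) vanished on one of \(I^\pm\) it would vanish at all \(d+1\) points of
\(I\), which is impossible.

It follows that the \(k\)-faces lost are exactly the \((k+1)\)-element subsets of
\(I\) containing \(I^-\), and those gained are the ones containing \(I^+\). Their
numbers are \(\binom{a}{d-k}\) and \(\binom{d+1-a}{d-k}\). If \(W<0\) the two are
interchanged. In both cases \(f_k\) jumps by \(-\sgn(W)\chi(a)\). If instead all
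the remaining points lie on the far side of \(H\), the same reasoning gives the
jump \(\sgn(W)\chi(a)\).

Given the directions indexed by \(I\), these two situations have probabilities
\(p_I^+(\tau_I,y_I)\) and \(p_I^-(\tau_I,y_I)\), where
\[
p_I^+(\tau,y)=\prod_{l\notin I}\Prob\bigl(\ip{\theta_l}{y}<w_l(\tau)\bigr),\qquad
p_I^-(\tau,y)=\prod_{l\notin I}\Prob\bigl(\ip{\theta_l}{y}>w_l(\tau)\bigr).
\]
Define
\[
J^\pm=\sum_I\E\bigl[\mathbf 1_{\{\tau_I\text{ exists}\}}\,
p_I^\pm(\tau_I,y_I)\sgn(W)\chi(a)\bigr].
\]
Summing the jumps gives \(\Phi_k(r)-\Phi_k(r')=J^+-J^-\). This also holds for
\(n=d+1\), when both sides are zero. If the origin is added to the points, it
creates no critical time and it rules out the second situation. Hence
\(\Phi_k^0(r)-\Phi_k^0(r')=J^+\) for all \(n\geq d+1\).

\medskip\noindent\textbf{\emph{Step 3. Averaging:}}
We apply Proposition~\ref{prop:rice} to \eqref{eq:system}. The Jacobian of this
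system in \((\tau,y)\) is
\[
\bigl|\det(-\dot w_i,\theta_i)_{i\in I}\bigr|
=\bigl|\det(\psi_i(\tau),X_i(\tau))_{i\in I}\bigr|\prod_{i\in I}w_i(\tau)
=\frac{|W|}{|y|}\prod_{i\in I}w_i(\tau),
\]
because each \(X_i(\tau)\) has component \(1/|y|\) in the direction of \(y\). The
factor \(|W|\) combines with \(\sgn W\), and we obtain
\[
J^\pm=\sum_I\int_{A_I}\kappa_I(\tau,y)\,p_I^\pm(\tau,y)\,
\E_{\tau,y}[W\chi(a)]\,d\tau\,dy.
\]
Here \(A_I=\{(\tau,y)\mid0<\tau<1,\ |y|>\max_{i\in I}w_i(\tau)\}\) and
\(\kappa_I>0\). Under \(\E_{\tau,y}\), the points \(x_i\) are independent and
uniform on the centred spheres in \(\R^{d-1}\) with radii
\(\rho_i=(w_i(\tau)^{-2}-|y|^{-2})^{1/2}\).

These radii are strictly increasing in \(i\), so \(\E_{\tau,y}[W\chi(a)]\geq0\) by
Lemma~\ref{lem:radon}. Each factor of \(p_I^+\) exceeds \(1/2\), and each factor
of \(p_I^-\) is below \(1/2\). Therefore \(J^+\geq J^-\geq0\). Under the additional
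hypotheses we have \(p_I^+>p_I^-\), and the inequality in Lemma~\ref{lem:radon} is
strict whenever \(I\) contains \(1\) and \(n\). Then \(J^+>J^-\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If \(r'\) has distinct coordinates, the result is contained in
Proposition~\ref{prop:flux}. Otherwise replace \(r_i'\) by
\((1+i\varepsilon)r_i'\), let \(\varepsilon\downarrow0\), and use the continuity
of \(\Phi_k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let \(U_1<\dots<U_n\) be uniform order statistics, and put \(r_i=Q(U_i)\) and
\(r_i'=Q'(U_i)\). Then \(r\starleq r'\), while \(F_{n,k}(R)=\E\Phi_k(r)\) and
\(F_{n,k}(R')=\E\Phi_k(r')\). Theorem~\ref{thm:fixed} gives the inequality. Under
the additional hypotheses, \(Q'\) is strictly increasing and \(Q'/Q\) is not
constant. The strict case of Theorem~\ref{thm:fixed} then occurs with positive
probability.
\end{proof}

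\subsection{Beta-type distributions}

We use Theorem~2 and Proposition~4 of~\cite{AOW}. They imply that
\(\pbeta(\alpha,b)\starleq\pbeta(\alpha,b')\) whenever \(0<b\leq b'\), and that
\(\pbeta(\alpha,b)\starleq\pgamma(\alpha,\vartheta)\) for all
\(\alpha,b,\vartheta>0\), where \(\alpha\) is the shape of the Gamma law.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Taking \(\alpha=d/2\) and passing to square roots gives
\(B_{\beta_1}\starleq B_{\beta_2}\starleq B_\infty\). For \(\beta_1=-1\), the first
relation holds because \(B_{-1}\) is constant.

For the remaining two relations we use Lemma~\ref{lem:cross}. For the pair
\((B_\infty,\widetilde B_{\gamma_2})\), the derivative of
\(\log(g_1(x)/g_2(cx))\) has the sign of
\[
2\gamma_2c^2-1-c^2x^2.
\]
For the pair \((\widetilde B_{\gamma_2},\widetilde B_{\gamma_1})\), it has the sign
of
\[
\gamma_1c^2-\gamma_2-(\gamma_2-\gamma_1)c^2x^2.
\]
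Both expressions decrease in \(x>0\). So \(g_1(x)/g_2(cx)\) is unimodal and its
upper level sets are intervals. This proves
\(B_\infty\starleq\widetilde B_{\gamma_2}\starleq\widetilde B_{\gamma_1}\).

In each of the four relations the larger radius has no atoms. It is not
distributed as a multiple of the smaller one: the two beta radii have different
laws with the same upper end-point, and in the other cases the tails are of
different orders. The strict case of Theorem~\ref{thm:star} applies.
\end{proof}

\subsection{The extremal bounds}

Decreasing the smallest coordinate of a strictly increasing vector makes the
vector larger in the order \(\starleq\). Moreover, the origin and the remaining
points are almost surely in general position. For \(n\geq d+2\) and
\(r_2<\dots<r_n\), Theorem~\ref{thm:fixed} therefore shows that
\begin{equation}\label{eq:origin}
\Phi_k(r_1,r_2,\dots,r_n)\text{ decreases strictly to }\Phi_k^0(r_2,\dots,r_n)
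\text{ as }r_1\text{ decreases from }r_2\text{ to }0.
\end{equation}

We also need Wendel's theorem~\cite{Wen}. It says that \(j+1\) independent
symmetric random vectors in \(\R^{d-k}\), almost surely in linear general
position, lie in an open linear half-space with the probability \(b_j\) given in
\eqref{eq:bj}.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The upper bound is Theorem~\ref{thm:star}, as \(B_{-1}\starleq R\). For the lower
bound we compute \(\inf\Phi_k\). By symmetry and continuity, it suffices to take
all infima over strictly increasing vectors.

For \(N\) points \(X_i=r_i\theta_i\), call a set \(G\) of \(k+1\) indices
\emph{outer} if there is a \(y\) with \(\ip{X_i}{y}=1\) for \(i\in G\) and
\(\ip{X_i}{y}<1\) for \(i\notin G\). Let \(O_N(r)\) be the expected number of outer
sets, so that \(O_k=0\).

For \(N\geq d\), the outer sets are the \(k\)-faces of \([0,X_1,\dots,X_N]\) not
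containing the origin. A set \(G'\) of \(k\) indices spans a face together with
the origin if and only if some linear functional vanishes on \(G'\) and is
negative at the other points. Projecting onto the orthogonal complement of the
points in \(G'\) and using Wendel's theorem, we get
\begin{equation}\label{eq:outer}
\Phi_k^0(r)=O_N(r)+\binom Nk b_{N-k-1}.
\end{equation}
For \(N\geq d+1\), Proposition~\ref{prop:flux} now shows that \(O_N\) does not
increase when \(r_1\) decreases. For \(N\leq d\) it is constant.

Let \(r_1\downarrow0\). A set not containing \(1\) is eventually outer if and only
if it is outer for \(X_2,\dots,X_N\). For a set \(\{1\}\cup G'\), consider the
condition that some \(z\) satisfies
\begin{equation}\label{eq:visible}
\ip{\theta_1}{z}>0,\qquad\ip{\theta_i}{z}=0\ \text{ for }i\in G',\qquad
\ip{\theta_i}{z}<0\ \text{ for all other }i.
\end{equation}
If it holds, choose \(y_0\) with \(\ip{X_i}{y_0}=1\) on \(G'\), and take
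\(y=y_0+Mz\) with \(M\) determined by \(\ip{X_1}{y}=1\). Then \(M\to\infty\), so
the set is eventually outer. Conversely, suppose the set is outer along a
sequence \(r_1\downarrow0\). Then \(|y|\to\infty\), and a limit point of \(y/|y|\)
satisfies \eqref{eq:visible} with weak inequalities. This unit vector is
orthogonal to at most \(d-1\) of the \(\theta_i\). These are linearly independent,
so a small perturbation satisfies \eqref{eq:visible}.

By Wendel's theorem, \eqref{eq:visible} has probability \(b_{N-k-1}\). Hence
\[
\inf O_N=\inf O_{N-1}+\binom{N-1}{k}b_{N-k-1},\qquad N\geq k+1.
\]
Sum this up to \(N=n-1\), and use \eqref{eq:outer} and \eqref{eq:origin}. This
shows that \(\inf\Phi_k\) equals the stated lower bound, which therefore also
bounds \(F_{n,k}(R)\).

To see that the bound is sharp, take \(R=e^{MU}\) with \(U\) uniform on \((0,1)\).
For any fixed increasing vector \(r\), the ordered sample of radii is larger than
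\(r\) in the order \(\starleq\) with probability tending to one as \(M\to\infty\).
Since \(\Phi_k\) is bounded, \(\limsup_MF_{n,k}(e^{MU})\leq\Phi_k(r)\).
\end{proof}

\subsection{Monotonicity in the sample size}

Adding a point to a polytope can destroy faces. On average, however, a point with
smaller norm than all the others creates more faces than it destroys.

\begin{lemma}\label{lem:add}
If \(n\geq d+1\) and \(0<r_0<r_1<\dots<r_n\), then
\(\Phi_k(r_0,r_1,\dots,r_n)>\Phi_k(r_1,\dots,r_n)\).
\end{lemma}

\begin{proof}
Let \(r=(r_1,\dots,r_n)\). By \eqref{eq:origin} it suffices to prove that
\(\Phi_k^0(r)\geq\Phi_k(r)\). For \(0<\varepsilon<1\), put
\(r^\varepsilon=(\varepsilon r_1,r_2,\dots,r_n)\). Proposition~\ref{prop:flux}
gives
\[
\Phi_k^0(r)-\Phi_k(r)
=\Phi_k^0(r^\varepsilon)-\Phi_k(r^\varepsilon)+J^-
\geq\Phi_k^0(r^\varepsilon)-\Phi_k(r^\varepsilon).
\]
As \(\varepsilon\downarrow0\), both polytopes on the right converge to
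\(P=[0,r_2\theta_2,\dots,r_n\theta_n]\). By general position,
\(\Phi_k(r^\varepsilon)\to\E f_k(P)\). The function \(f_k\) is lower
semicontinuous on polytopes in the Hausdorff metric~\cite[Section~5.3]{Gru}, so
Fatou's lemma gives \(\liminf\Phi_k^0(r^\varepsilon)\geq\E f_k(P)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Take \(n+1\) independent copies of \(R\), and condition on the smallest being equal
to \(s\). The others form a sample of size \(n\) from the law of \(R\) given
\(R>s\). Let \(R^{(s)}\) have this law. By Lemma~\ref{lem:add}, \(F_{n+1,k}(R)\) is
strictly larger than the average of \(F_{n,k}(R^{(s)})\) over \(s\).

The function \(\Lambda(t)=-\log\Prob(R>e^t)\) is convex, so its inverse is concave
on \((0,\infty)\). Put \(v=-\log(1-u)\). The logarithms of the \(u\)-quantiles of
\(R\) and \(R^{(s)}\) are \(\Lambda^{-1}(v)\) and
\(\Lambda^{-1}(v+\Lambda(\log s))\). By concavity, the first minus the second is
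non-decreasing in \(v\), which means that \(R^{(s)}\starleq R\). Therefore
\(F_{n,k}(R^{(s)})\geq F_{n,k}(R)\). This follows from Theorem~\ref{thm:star} when
\(n\geq d+2\), and is an equality when \(n=d+1\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aig} D.~Aiger. Monotonicity of expected face numbers of random polytopes
in \(\R^3\). arXiv:2612.05819, 2026.

\bibitem{AOW} I.~Arab, P.~E.~Oliveira and T.~Wiklund. Convex transform order of
Beta distributions with some consequences. arXiv:2005.08204, 2020.

\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor. \emph{Level Sets and Extrema of Random
Processes and Fields}. Wiley, 2009.

\bibitem{BR} M.~Beermann and M.~Reitzner. Monotonicity of functionals of random
polytopes. Preprint, 2017.

\bibitem{BGT} G.~Bonnet, J.~Grote, D.~Temesvari, C.~Th\"ale, N.~Turchi and
F.~Wespi. Monotonicity of facet numbers of random convex hulls. \emph{J. Math.
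Anal. Appl.} 455 (2017), 1351--1364.

\bibitem{Car} H.~Carnal. Die konvexe H\"ulle von \(n\) rotationssymmetrisch
verteilten Punkten. \emph{Z. Wahrsch. Verw. Gebiete} 15 (1970), 168--176.

\bibitem{DGGMR} O.~Devillers, M.~Glisse, X.~Goaoc, G.~Moroz and M.~Reitzner. The
monotonicity of \(f\)-vectors of random polytopes. \emph{Electron. Commun.
Probab.} 18 (2013).

\bibitem{Dwy} R.~A.~Dwyer. Convex hulls of samples from spherically symmetric
distributions. \emph{Discrete Appl. Math.} 31 (1991), 113--132.

\bibitem{FK} D.~V.~Feldman and D.~A.~Klain. Angles as probabilities. \emph{Amer.
Math. Monthly} 116 (2009), 732--735.

\bibitem{FNP} F.~Frick, A.~Newman and W.~Pegden. Youden's demon is Sylvester's
problem. \emph{Mathematika} 71 (2025).

\bibitem{Gru} B.~Gr\"unbaum. \emph{Convex Polytopes}. Second edition, Springer,
2003.

\bibitem{GK} A.~Gusakova and Z.~Kabluchko. Sylvester's problem for beta-type
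distributions. \emph{Statist. Probab. Lett.} (2025).

\bibitem{Kab} Z.~Kabluchko. Angles of random simplices and face numbers of random
polytopes. \emph{Adv. Math.} 380 (2021).

\bibitem{KT} Z.~Kabluchko and C.~Th\"ale. Monotonicity of expected \(f\)-vectors
for projections of regular polytopes. \emph{Proc. Amer. Math. Soc.} 146 (2018),
1295--1303.

\bibitem{KTZ} Z.~Kabluchko, C.~Th\"ale and D.~Zaporozhets. Beta polytopes and
Poisson polyhedra: \(f\)-vectors and angles. \emph{Adv. Math.} 374 (2020).

\bibitem{Kin} J.~F.~C.~Kingman. Random secants of a convex body. \emph{J. Appl.
Probab.} 6 (1969), 660--672.

\bibitem{MOP} A.~W.~Marshall, I.~Olkin and F.~Proschan. Monotonicity of ratios of
means and other applications of majorization. In \emph{Inequalities}, Academic
Press, 1967, 177--190.

\bibitem{McM} P.~McMullen. On simple polytopes. \emph{Invent. Math.} 113 (1993),
419--444.

\bibitem{Wen} J.~G.~Wendel. A problem in geometric probability. \emph{Math.
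Scand.} 11 (1962), 109--111.

\end{thebibliography}

\appendix

\section{A formula for the critical configurations}\label{sec:app}

The following is a weighted Kac--Rice formula, compare~\cite[Chapter~6]{AW}. We
include the derivation, which is short in our setting.

Let \(I\) be a set of \(d+1\) indices, and let \(w_i\), \(i\in I\), be affine
functions that are positive on \([0,1]\). Put
\[
A=\Bigl\{(\tau,y)\in(0,1)\times\R^d\Bigm||y|>\max_{i\in I}w_i(\tau)\Bigr\}.
\]
For \((\tau,y)\in A\), let \(\E_{\tau,y}\) denote expectation when the
\(\theta_i\), \(i\in I\), are independent and \(\theta_i\) is uniform on the sphere
\(\{\xi\in S^{d-1}\mid\ip{\xi}{y}=w_i(\tau)\}\).

\begin{proposition}\label{prop:rice}
There is a positive continuous function \(c\) on \(A\) such that, for every
bounded measurable function \(g\),
\[
\E\sum_{(\tau,y)}g(\tau,y,\theta)
=\int_Ac(\tau,y)\,\E_{\tau,y}\Bigl[g(\tau,y,\theta)\,
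\bigl|\det(-\dot w_i,\theta_i)_{i\in I}\bigr|\Bigr]\,d\tau\,dy.
\]
Here \(\theta=(\theta_i)_{i\in I}\), and the sum is over the solutions of
\eqref{eq:system} with \(0<\tau<1\).
\end{proposition}

\begin{proof}
Almost surely there is at most one solution, so the left-hand side is finite and
we may assume \(g\geq0\).

A solution outside \(A\) has \(y=w_i(\tau)\theta_i\) for some \(i\). For two further
indices \(p\) and \(q\), the pair
\((\ip{\theta_p}{\theta_i},\ip{\theta_q}{\theta_i})\) then lies on the curve
\(\tau\mapsto(w_p(\tau),w_q(\tau))/w_i(\tau)\). The pair has a density in the
plane, so this has probability zero.

Let \(M=(S^{d-1})^I\), write \(v=(\tau,y)\), and define
\(Z\colon A\times M\to\R^I\) by \(Z_i=\ip{\theta_i}{y}-w_i(\tau)\). Denote its
partial differentials by \(Z_v\) and \(Z_\theta\). The matrix \(Z_v\) has rows
\((-\dot w_i,\theta_i)\). On \(\Gamma=\{Z=0\}\), the map \(Z_\theta\) is onto, with
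normal Jacobian
\[
j(v)=\det(Z_\theta Z_\theta^{\mathsf T})^{1/2}
=\prod_{i\in I}\bigl(|y|^2-w_i(\tau)^2\bigr)^{1/2}.
\]
Thus \(\Gamma\) is a manifold of the same dimension as \(M\). Its tangent space is
the orthogonal sum of \(\{0\}\times\ker Z_\theta\) and the graph of
\(-Z_\theta^\dagger Z_v\), where \(Z_\theta^\dagger\) is the pseudo-inverse. It
follows that the Jacobian of the projection \(\Gamma\to M\), divided by the normal
Jacobian of the projection \(\Gamma\to A\), equals \(|\det Z_v|/j(v)\).

Apply the area formula to the first projection and the coarea formula to the
second. With \(M_v=\{\theta\in M\mid Z(v,\theta)=0\}\), this gives
\[
\int_M\sum_{v\colon Z(v,\theta)=0}g(v,\theta)\,d\theta
=\int_A\frac1{j(v)}\int_{M_v}g(v,\theta)\,|\det Z_v|\,d\theta\,dv.
\]
The fibre \(M_v\) is the product of the spheres in the definition of
\(\E_{\tau,y}\), and it carries counting measure when \(d=2\). The statement
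follows with \(c(v)=\operatorname{vol}(M_v)/(j(v)\operatorname{vol}(M))\).
\end{proof}

\end{document}
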